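\documentclass{amsproc}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\cyc}{{\rm cyc}}
\newcommand{\bd}{{\sc Proof}.\ \ }

\begin{document}

\title[Finitely generated positive cones]{Finitely generated positive cones of cyclic splittings and graph link groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a graph of groups with infinite cyclic edge groups has a left order whose positive cone is finitely generated and in which the edge groups are cofinal. Apart from a condition on each vertex group, the only obstruction is a parity. We deduce that the group of a nonsplit graph link has a finitely generated positive cone if and only if the link has an odd number of components. We also decide which generalized Baumslag--Solitar groups have such a cone.
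\end{abstract}

\section{Introduction}

If the positive cone $\{g\mid g>1\}$ of a left order is finitely generated as a semigroup, the order is isolated in the space of left orders. We ask which groups have such a cone. Theorem \ref{T} is a criterion for groups that split over $\Z$, with arbitrary vertex groups. It leads to the following classifications.

\smallskip
$\bullet$ The group of a nonsplit graph link has a finitely generated positive cone if and only if the number of components is odd (Theorem \ref{TL}). This covers all links of plane curve singularities and all Artin groups defined by trees.

$\bullet$ A nonsolvable generalized Baumslag--Solitar group has one if and only if its labels can be made positive and its graph has even first Betti number (Theorem \ref{TG}).
\smallskip

Finitely generated cones were found on braid groups in \cite{DD}, on torus knot groups in \cite{N,I1}, and on some groups with triangular presentations in \cite{D}. Ito \cite{I2,I3} gave sufficient conditions for an amalgamated product to have an isolated order. The group $F_n\times\Z$ has an isolated order exactly when $n$ is even \cite{MR,MMRT}, and it then has a finitely generated cone \cite{Su}. See also \cite{JM} for circular orders on free products of cyclic groups.

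Our starting point is Matsumoto's description \cite{Ma} of the isolated circular orders of $PSL(2,\Z)$ by Markov systems. The blocks below play the role of his intervals, and our condition $c=1$ corresponds to his requirement that the principal gaps form a single cycle. The parity formula extends the Euler characteristic count of \cite{MMRT}. The idea of placing one factor in the gaps of another is that of \cite{I2,I3} and of ping-pong. Our existence results give isolated orders. Our nonexistence results concern finitely generated cones only, and we do not exclude other isolated orders.

There are four parts. Part I contains the definitions and the criterion. Part II shows that the criterion is necessary, and Part III that it is sufficient. The two classifications are proved in Part IV.

\bigskip
\begin{center}\large\sc Part I\end{center}
We introduce orders with several orbits in Section 2, and state the criterion in Section 3.

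\section{Ordered $G$-sets}

Let $G$ be a nontrivial group.

\begin{definition}
An {\em ordered $G$-set} is a nonempty totally ordered set $X$ with a free order preserving action of $G$ having finitely many orbits. It is {\em finitely generated} if the relation $<$ is the transitive closure of a set $R$ consisting of finitely many $G$-orbits of pairs.
\end{definition}

A left order makes $G$ an ordered $G$-set, which is finitely generated exactly when the positive cone is.

Let $X$ be finitely generated. It has no extreme point, and each point belongs to only finitely many pairs of $R$. Hence every $x$ has an immediate predecessor and an immediate successor $\sigma x$. The map $\sigma$ induces a permutation of the finite set $G\backslash X$. Its cycles are called the {\em cycles of $X$}, and their number is denoted by $c(X)$.

We say that $u\in G$ {\em advances} an ordered $G$-set $X$ if for all $x,y\in X$ there is $n>0$ with $u^nx>y$. Then $ux>x$ for all $x$, and all conjugates of $u$ advance $X$. We call $u$ {\em cofinal} if $u$ or $u^{-1}$ advances $X$. In that case any finite union of $\gen u$-orbits has the order type of $\Z$. As an ordered $\gen u$-set, it is finitely generated and has one cycle.

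An {\em inflation} of $X$ is obtained by replacing each point by a nonempty finite string, whose length depends only on the orbit of the point. Inflation preserves finite generation and the number of cycles.

\begin{lemma}\label{quot}
(1) Let $p:X\to Y$ be an equivariant nondecreasing surjection of ordered $G$-sets. If $X$ is finitely generated, so is $Y$. An element advances $X$ if and only if it advances $Y$.

(2) $G$ has a finitely generated positive cone if and only if there is a finitely generated ordered $G$-set $X$ with $c(X)=1$.
\end{lemma}

\bd For (1), the pairs $(px,py)$ with $(x,y)\in R$ and $px\neq py$ generate the order of $Y$. The second assertion follows from the definition and freeness. For (2), a finitely generated cone gives $X=G$. Conversely, if $c(X)=1$, fix an orbit $O\subset X$ and send $x$ to the first of $x,\sigma x,\sigma^2x,\ldots$ that lies in $O$. Part (1) applies to this map. \qed

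\bigskip
Suppose that $z$ advances $X$ and that $a$ commutes with $z$. The {\em translation number} of $a$ relative to $z$ is
$$\tau(a)=\lim_{n\to\infty} m_n/n,\qquad\mbox{where}\quad z^{m_n}x\leq a^nx<z^{m_n+1}x.$$
As for lifts of circle homeomorphisms, the limit exists, is independent of $x$, and is additive on commuting elements. If $\tau(a)\neq0$, then $a$ is cofinal.

\section{The criterion}

Let $\Gamma$ be a finite connected graph of groups, with vertex set $V$ and with set $E$ of unoriented edges. Each edge group $G_e$ is assumed infinite cyclic, with a chosen generator $u_e$. Let $G$ be the fundamental group and $T$ the Bass--Serre tree \cite{Se}. We also write $G_v$ and $G_e$ for stabilizers in $T$.

We call $\Gamma$ {\em minimal} if $E\neq\emptyset$ and no vertex of valence one has its group equal to the adjacent edge group. Then $T$ has no proper invariant subtree. In particular, every orbit of vertices meets both sides of every edge. Moreover, a separating edge $e$ of $\Gamma$ splits $G$ as an amalgam in which both factors differ from $G_e$.

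\begin{Theorem}\label{T}
For a minimal $\Gamma$, the following are equivalent.

(1) $G$ has a left order with finitely generated positive cone such that every $u_e$ advances $G$.

(2) There are finitely generated ordered $G_v$-sets $X_v$ ($v\in V$) such that every image of an edge generator $u_e$ in $G_v$ advances $X_v$, and
$$\sum_{v\in V}c(X_v)+\abs E\ \ \mbox{is odd}.$$
\end{Theorem}

For the groups of Part IV, the edge groups turn out to be cofinal in every order with finitely generated positive cone.

\bigskip
\begin{center}\large\sc Part II\end{center}
We decompose a finitely generated ordered $G$-set along the tree $T$. In this part $\Gamma$ is minimal, and $X$ is an ordered $G$-set which is generated by $R$ and advanced by every $u_e$.

\section{Cuts and blocks}

Since the action on $X$ is free, there is an equivariant map $\xi$ from $X$ to the vertices of $T$. We say that $x$ lies on a given side of an edge if $\xi x$ does. The {\em path} of a pair $(x,y)$ is the geodesic from $\xi x$ to $\xi y$.

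A {\em cut} is a pair $(x,\sigma x)$. Cuts are ordered by their first entries. For a vertex $v$ or an edge $e$ of $T$, let $K_v$ or $K_e$ be the set of cuts whose paths contain it. These sets consist of finitely many free orbits of $G_v$ and $G_e$, respectively.

\begin{lemma}\label{cross}
If $x<y$ lie on opposite sides of $e$, then $[x,y]$ contains a cut of $K_e$.
\end{lemma}

\bd The pairs of $R$ whose paths contain $e$ form finitely many $G_e$-orbits. Since a generator of $G_e$ advances $X$, only finitely many of them lie in $[x,y]$. At least one does, because $R$ generates the order. Choose one, $(x',y')$, whose interval is minimal under inclusion. If $x'<z<y'$, then one of $[x',z]$ and $[z,y']$ has its ends on opposite sides of $e$, and so contains a smaller such pair. Hence $y'=\sigma x'$. \qed

\bigskip
By minimality $K_e$ is nonempty, so it has order type $\Z$. It divides $X$ into intervals, the {\em $e$-blocks}, which lie alternately on the two sides of $e$.

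Fix a vertex $v$. If $\xi x=v$, the {\em $v$-block} of $x$ is $\{x\}$. Otherwise it is the $e$-block of $x$, where $e$ is the first edge of the geodesic from $v$ to $\xi x$. The $v$-blocks partition $X$ into intervals, each with a first and a last point. The cuts between consecutive $v$-blocks are exactly the elements of $K_v$.

\begin{lemma}\label{vertex}
$K_v$ is a finitely generated ordered $G_v$-set. An element of $G_v$ that advances $X$ also advances $K_v$.
\end{lemma}

\bd Send $x$ to the cut $p(x)$ at the upper end of its $v$-block. The map $p:X\to K_v$ is $G_v$-equivariant, nondecreasing and onto. This gives the second assertion. It also shows that the order of $K_v$ is generated by the images of the pairs of $R$.

The pairs of $R$ whose paths contain $v$ form finitely many $G_v$-orbits. Any other pair lies beyond a single edge $e$ at $v$, so both entries of its image are in $K_e$. The order of $K_e$ is generated by finitely many $G_e$-orbits of pairs, and there are finitely many $G_v$-orbits of edges at $v$. \qed

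\section{The parity formula}

Choose a lift to $T$ of each $v\in V$.

\begin{proposition}\label{parity}
We have $c(X)\equiv\sum_{v\in V}c(K_v)+\abs E\pmod 2$.
\end{proposition}

\bd Let $L$ be the set of pairs $(\kappa,v)$, where $v$ is a vertex of $T$ and $\kappa\in K_v$. We define three equivariant permutations of $L$. Let $v_0,\ldots,v_m$ be the vertices of the path of $\kappa=(x,\sigma x)$, and let $e_i$ be the edge from $v_{i-1}$ to $v_i$.

\smallskip
$\bullet$ $\alpha(\kappa,v_i)=(\kappa',v_i)$, where $\kappa'$ is the successor of $\kappa$ in $K_{v_i}$.

$\bullet$ $\beta$ fixes $(\kappa,v_0)$. For $i\geq1$, $\beta(\kappa,v_i)=(\kappa',v_{i-1})$, where $\kappa'$ is the successor of $\kappa$ in $K_{e_i}$. Note that the path of $\kappa'$ crosses $e_i$ from $v_i$ to $v_{i-1}$.

$\bullet$ $\gamma(\kappa,v_i)=(\kappa,v_{i+1})$ for $i<m$, and $\gamma(\kappa,v_m)=(\sigma\kappa,v_m)$, where $\sigma\kappa=(\sigma x,\sigma^2x)$.
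\smallskip

We have $\alpha=\beta\gamma$. Indeed, for $i<m$ the $v_i$-block following $\kappa$ is the $e_{i+1}$-block following $\kappa$, and it ends at the next cut of $K_{e_{i+1}}$. For $i=m$ it is $\{\sigma x\}$, and it ends at $\sigma\kappa$, whose path starts at $v_m$.

Now pass to the finite set $G\backslash L$. There $\alpha$ has $\sum_vc(K_v)$ cycles. The first return map of $\gamma$ to the pairs $(\kappa,v_0)$ is $\sigma$, so $\gamma$ has $c(X)$ cycles. Identifying $(\kappa,v_i)$ with $\kappa\in K_{e_i}$ for $i\geq1$, we see that the nontrivial cycles of $\beta$ are the sets $G_e\backslash K_e$, one for each $e\in E$. Each has even length, since the directions of crossing alternate and are preserved by $G_e$. So $\beta$ has sign $(-1)^{\abs E}$. Comparing signs in $\alpha=\beta\gamma$ gives the formula. \qed

\bigskip
Taking $X=G$ and $X_v=K_v$, we obtain the implication $(1)\Rightarrow(2)$ of Theorem \ref{T}.

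\bigskip
\begin{center}\large\sc Part III\end{center}
We reverse the decomposition of Part II one edge at a time, and then control the number of cycles. The outcome is Proposition \ref{comb}.

\section{Insertion}\label{ins}

Suppose that $\Gamma$ has one edge. It need not be minimal. Let $e=[v,w]$ be an edge of $T$, with $G_e=\gen u$. Suppose that each vertex $y$ of $T$ carries a finitely generated ordered $G_y$-set $B_y$, with $B_{gy}=gB_y$. Thus $B=\bigsqcup_yB_y$ is the free $G$-set induced from one ordered set for each vertex of $\Gamma$. Let $c_0$ be the total number of cycles of these one or two sets. Assume that $u$ advances $B_v$ and $B_w$.

\begin{definition}
A {\em slot system} of multiplicity $k\geq1$ consists of increasing sequences $(s_i)_{i\in\Z}$ in $B_v$ and $(s'_i)_{i\in\Z}$ in $B_w$ with the following properties. The $G$-translates of their terms are called {\em slots}.

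(A) $s_{i+k}=us_i$ and $s'_{i+k}=us'_i$.

(B) The elements $s_1,\ldots,s_k,s'_1,\ldots,s'_k$ lie in $2k$ distinct $G$-orbits.

(C) No two slots are adjacent in any $B_y$.
\end{definition}

The slots $gs_i$ and $gs'_i$ are said to {\em belong} to the edge $ge$. By (B) and freeness, this edge is well defined.

Two permutations act on the $2k$ orbits of slots. The permutation $\pi$ sends an orbit to the next orbit of slots on the same cycle. The $2k$-cycle $\theta$ is given by $s_i\mapsto s'_{i-1}$ and $s'_i\mapsto s_i$. Write $\cyc$ for the number of cycles of a permutation.

\begin{proposition}\label{insert}
Let $X$ be the complement of the slots in $B$. It has an order that makes it a finitely generated ordered $G$-set, with
\begin{equation}\label{count}
c(X)=c_0-\cyc(\pi)+\cyc(\pi\theta)\equiv c_0+1\pmod 2.
\end{equation}
An element of $G_y$ that advances $B_y$ also advances $X$.
\end{proposition}

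\bd {\sc Positions}. Define transition maps across $e$ by sending the open interval $(s'_{i-1},s'_i)$ of $B_w$ to $s_i$, and the open interval $(s_i,s_{i+1})$ of $B_v$ to $s'_i$. Translate them to all edges. For $x\in X$, let $\xi x$ be the vertex with $x\in B_{\xi x}$. Composing the transitions along the geodesic from $\xi x$ to $y$ gives the {\em position} $p_y(x)\in B_y$. The composite is defined, because a slot belongs to only one edge.

Define $I:X\to\Z$ by
\begin{equation}\label{index}
\begin{aligned}
I(x)&=2i&&\Longleftrightarrow\ p_v(x)=s_i&&\Longleftrightarrow\ s'_{i-1}<p_w(x)<s'_i,\\
I(x)&=2i+1&&\Longleftrightarrow\ p_w(x)=s'_i&&\Longleftrightarrow\ s_i<p_v(x)<s_{i+1}.
\end{aligned}
\end{equation}

{\sc The order}. Say that $y$ {\em separates} two distinct points $x,x'$ if $p_y(x)\neq p_y(x')$. Every vertex of the geodesic $[\xi x,\xi x']$ does so. If $y$ does not, the common position is a slot belonging to an edge $e'$ at $y$, and no vertex on the $y$-side of $e'$ separates the two points. Hence the separating vertices form a subtree.

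If both $v$ and $w$ separate, then $I(x)\neq I(x')$ by (\ref{index}), and the positions at both vertices are ordered as $I(x)$ and $I(x')$ are. Thus all separating vertices give the same inequality, which we take as the order of $x$ and $x'$. Three distinct points are pairwise separated by the median of their vertices, so this relation is transitive. It is $G$-invariant, and each $p_y$ is nondecreasing.

For $b\in B_y$, put $D(b)=p_y^{-1}(b)$. If $b$ is not a slot, then $D(b)=\{b\}$. By (C), the interval $D(s_i)$ has a first and a last point, namely the successor of $s'_{i-1}$ and the predecessor of $s'_i$ in $B_w$. The same holds for $D(s'_i)$, with $s_i$ and $s_{i+1}$. In particular $p_y$ is onto, and the last assertion of the proposition follows.

\smallskip
{\sc Finite generation}. Let $R$ consist of the pairs $(\max D(b),\min D(b'))$, where $(b,b')$ is a generating pair of some $B_y$, and of the pairs $(\min D(b),\max D(b))$ with distinct entries. These form finitely many $G$-orbits. Write $x\preceq x'$ if $x=x'$ or $(x,x')$ lies in the transitive closure of $R$. Then $\max D(b)\preceq\min D(b')$ whenever $b<b'$ in $B_y$.

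We claim that $\min D(b)\preceq x\preceq\max D(b)$ for $b=p_y(x)$. We use induction on the distance from $y$ to $\xi x$, the case of distance zero being clear. By symmetry, assume $y=v$ and $b=s_i$. Put $b'=p_w(x)$. In $B_w$, the element $b'$ lies weakly between the two ends of $D(b)$, which are not slots. With the induction hypothesis, this gives
$$\min D(b)\preceq\min D(b')\preceq x\preceq\max D(b')\preceq\max D(b).$$
If $x<x'$, we apply the claim at a separating vertex and obtain $x\preceq x'$.

\smallskip
{\sc Cycles}. If $b$ is the successor of $x\in X$ in $B_{\xi x}$, then the successor of $x$ in $X$ is $\min D(b)$. So the $c_0-\cyc(\pi)$ cycles without slots are unchanged. The other cycles are divided by the slots into $2k$ nonempty arcs. In $X$, the arc ending at a slot $s$ is followed by the arc beginning at $\theta(s)$, which ends at $\pi\theta(s)$. This proves the equality in (\ref{count}). The congruence holds because $\theta$ is odd. \qed

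\bigskip
Suppose that $\pi$ preserves each of the two families of slots, acting on the indices $\Z/k\Z$ by $\pi_v$ and $\pi_w$. Then $\cyc(\pi\theta)$ is the number of cycles of
\begin{equation}\label{return}
i\mapsto\pi_v(\pi_w(i-1)).
\end{equation}

\section{Choice of the slots}

We produce slot systems by inflation. Start with finitely generated ordered sets $X_v$ and $X_w$ advanced by $u$. Choose $k$ orbits of $\gen u$ in each, allowing repetitions. Inflate so that every choice has its own place in the corresponding string, with an unused place on either side of it. These places give the slots, and (A)--(C) hold. When several choices lie in one orbit of the vertex group, we may arrange their places in the string in any order.

\begin{proposition}\label{comb}
Let $\Gamma$ be as in Section 3, not necessarily minimal. For each $v\in V$, let $X_v$ be a finitely generated ordered $G_v$-set advanced by the images of the edge generators. Then there is a finitely generated ordered $G$-set $X$ with
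$$c(X)\equiv\sum_{v\in V}c(X_v)+\abs E\pmod2,$$
such that any element advancing some $X_v$ advances $X$. If $\Gamma$ is minimal, we can arrange that $c(X)\leq2$.
\end{proposition}

\bd For the first assertion, remove an edge, use induction on $\abs E$ for the components that remain, and apply Proposition \ref{insert} with any slot system. For the second, we only need to choose the slots of this last step well.

\smallskip
{\sc Case 1}. {\em The step is an HNN extension of a set with $c$ cycles.} If $c=1$, take $k=1$. Then $c(X)=\cyc(\pi\theta)\leq2$. Otherwise take $k=\lfloor c/2\rfloor$ and put the $2k$ orbits of slots on different cycles. Then $\pi$ is the identity, and $c(X)=c-2k+1\leq2$.

\smallskip
{\sc Case 2}. {\em The step is an amalgam, of sets $X_v$ and $X_w$ with $c\geq c'$ cycles.} Choose $m\geq1$ so that $k=c'+2m-2$ equals $c$ or $c-1$. In $X_v$, put one orbit of slots on each of $k$ different cycles, so that $\pi_v$ is the identity.

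Since $G_w\neq\gen u$, there are $x\in X_w$ and $g\in G_w$ with $x<gx<ux$. Put slots labelled $0,\ldots,m-1$ over $x$, and slots labelled $m,\ldots,2m-2$ over $gx$. Arrange their places in the common string in the order
$$0,\ m,\ 1,\ m+1,\ \ldots,\ 2m-2,\ m-1.$$
The labels then increase along $B_w$, and $\pi_w$ adds $m$ to a label modulo $2m-1$. Put one further orbit of slots on each of the other $c'-1$ cycles of $X_w$. These are fixed by $\pi_w$.

Every cycle of (\ref{return}) meets the labelled slots, and its first return to them adds $m-1$ to the label. Since $m-1$ is prime to $2m-1$, there is only one cycle. Hence $c(X)=c-k+1\leq2$. \qed

\bigskip
{\sc Proof of Theorem \ref{T}}. One implication was proved in Part II. If (2) holds, Proposition \ref{comb} gives $X$ with $c(X)$ odd and at most $2$. Now (1) follows from Lemma \ref{quot} and its proof. \qed

\bigskip
\begin{center}\large\sc Part IV\end{center}
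We give a condition that forces the edge groups to be cofinal, and then treat generalized Baumslag--Solitar groups and graph links.

\section{Cofinality of edge groups}

Call an ordered $G$-set $X$ {\em connected above} if it is the vertex set of an invariant graph, with finitely many orbits of edges, in which every ray $\{x\mid x\geq y\}$ spans a connected subgraph. We call the edges of this graph {\em steps}. Finitely generated ordered sets are connected above. Connectedness of positive cones is used in a similar spirit in \cite{AABR}. Write $BS(m,n)=\gen{u,t\mid tu^mt^{-1}=u^n}$.

\begin{lemma}\label{above}
Let $\Gamma$ be minimal with one edge, and suppose that $G$ is not of the form $BS(1,n)$. Let $X$ be connected above.

(1) For each edge $e$ of $T$, some $G_e$-orbit in $X$ is unbounded above.

(2) For each vertex $v$, there is a subset $Y_v\subset X$, unbounded above, which is an ordered $G_v$-set connected above.
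\end{lemma}

\bd Choose $\xi$ as in Section 4. Let $Y_e$ and $Y_v$ be the sets of ends of the steps whose paths contain $e$ and $v$, respectively. They consist of finitely many orbits of $G_e$ and $G_v$, and $Y_e\subset Y_v$ when $v$ is an end of $e$.

(1) Suppose that $Y_e$ is bounded above. Then a ray beginning beyond $Y_e$ lies on one side of $e$, by connectedness. Orient $e$ towards that side, and do the same for its translates. Any two rays intersect, so at most one edge leaves each vertex of $T$. Thus the stabilizer of the initial vertex of $e$ is $G_e$. For an amalgam this contradicts minimality. For an HNN extension it gives $G=BS(1,n)$.

(2) By (1), $Y_v$ is unbounded above. As steps of $Y_v$, first take those whose paths contain $v$. Next, for a representative $e$ of each $G_v$-orbit of edges at $v$, write $G_e=\gen u$ and $Y_e=\bigsqcup_j\gen uy_j$. Add the $G_v$-orbits of the pairs $\{y_j,uy_j\}$ and $\{y_j,y_l\}$.

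The intersection of $Y_e$ with a ray $\{x\geq y\}$ is connected by the added steps. Indeed, each set $\{n\mid u^ny_j\geq y\}$ is empty, all of $\Z$, or a half-line whose direction depends only on whether $uy>y$. So any two nonempty ones meet.

Now join two points of $Y_v$ by steps of $X$ within a ray. A maximal sequence of steps whose paths avoid $v$ lies beyond a single edge $e$ at $v$, and its two ends belong to $Y_e$. We can therefore replace it by added steps within the same ray. \qed

\bigskip
For a left ordered group $G$ and $u\in G$, let $U(u)$ be the set of $x\in G$ for which $\gen ux$ is unbounded above.

\begin{lemma}\label{U}
(1) $U(u)$ is a final segment, $U(gug^{-1})=gU(u)$, and $U(u^n)=U(u)$ for $n\neq0$.

(2) If $u$ and $u'$ commute, and $U(u)$ and $U(u')$ are nonempty, then they are equal.

(3) If $U(u)=G$, then $u$ is cofinal.
\end{lemma}

\bd Part (1) is immediate, since orbits of $\gen u$ are monotone. For (2), if $x\in U(u')\setminus U(u)$, then $\gen{u'}x$ avoids the nonempty final segment $U(u)$, which is absurd. For (3), if $u^nx$ and $u^{-n}x'$ both tended to $+\infty$ as $n\to\infty$, the monotone orbit of $\max(x,x')$ would do so in both directions. So the direction is the same for all points. \qed

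\section{Generalized Baumslag--Solitar groups}

Suppose that all vertex groups of $\Gamma$ are infinite cyclic. Call $\Gamma$ {\em positive} if generators can be chosen so that each edge generator is mapped to a positive power of the vertex generator at both ends.

\begin{Theorem}\label{TG}
Let $\Gamma$ be a minimal graph of infinite cyclic groups whose fundamental group $G$ is not of the form $BS(1,n)$. Then $G$ has a finitely generated positive cone if and only if $\Gamma$ is positive and its underlying graph has even first Betti number.
\end{Theorem}

\bd Suppose that $G$ has such a cone. Apply Lemma \ref{above} to the splitting given by one edge $e$, to obtain $U(u_e)\neq\emptyset$. Any two nontrivial elements of vertex stabilizers have a common nontrivial power. Hence $U(u_e)$ is $G$-invariant and equals $G$, and all these elements are cofinal. Choosing the generators that advance $G$ shows that $\Gamma$ is positive.

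An ordered $\Z$-set with a cofinal generator has one cycle. So Theorem \ref{T} shows that $\abs V+\abs E$ is odd, that is, the Betti number $\abs E-\abs V+1$ is even. For the converse, apply Theorem \ref{T} with $X_v=\Z$. \qed

\bigskip
In particular, no group $BS(m,n)$ with $\abs m,\abs n\geq2$ has a finitely generated positive cone. On the other hand,
$$\gen{u,s,t\mid su^ms^{-1}=u^n,\ tu^pt^{-1}=u^q}$$
has one for all $m,n,p,q\geq1$.

\section{Graph links: the obstruction}

A {\em nonsplit graph link} is a nonempty link in an integral homology $3$-sphere whose exterior $M$ is irreducible and has only Seifert pieces in its JSJ decomposition.

\begin{Theorem}\label{TL}
The group $\pi_1M$ of a nonsplit graph link has a finitely generated positive cone if and only if the link has an odd number of components.
\end{Theorem}

If $M$ is a solid torus the assertion is clear. If $M=T^2\times[0,1]$, it holds because $\Z^2$ has no isolated order \cite{Si}. We exclude these two cases.

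We use the following description from \cite[Chapters I and II]{EN}. The JSJ graph of $M$ is a tree. Each piece fibers over a planar surface, and the orders of its exceptional fibers are pairwise coprime.

Choose one boundary torus of $M$ as a root. For a piece $P$, let $W(P)$ be the union of $P$ and its descendants. Let $n(P)$ be the number of boundary tori of $W(P)$ other than the one facing the root. By the usual presentation of $\pi_1P$ and van Kampen's theorem,
\begin{equation}\label{star}
\pi_1W(P)=A_1*_{\gen z}\cdots*_{\gen z}A_m,
\end{equation}
where $z=z_P$ is the regular fiber. The torus facing the root has the basis $z$, $a_1\cdots a_m$, and each pair $(A_i,a_i)$ is of one of three kinds.

\smallskip
(i) For an exceptional fiber, $A_i=\gen y$ with $z=y^\alpha$ and $a_i=y^\beta$, where $\alpha\geq2$ and $\gcd(\alpha,\beta)=1$.

(ii) For a boundary torus of $M$, $A_i=\Z^2$ with basis $z,a_i$.

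(iii) For a child $P'$ of $P$, $A_i=\pi_1W(P')$, and $z,a_i$ is a basis for the torus between $P$ and $P'$.

\smallskip\noindent
We have $m\geq2$, since $P$ is neither a solid torus nor $T^2\times[0,1]$. Every factor differs from $\gen z$.

\begin{proposition}\label{even}
If $\pi_1M$ has a finitely generated positive cone, then $M$ has an odd number of boundary tori.
\end{proposition}

\bd Apply Lemma \ref{above} repeatedly, moving away from the root. At each stage use the splitting of (\ref{star}) into one factor and the amalgam of the others. It follows that $U(z_P)\neq\emptyset$ for every piece $P$. Fibers of adjacent pieces commute, so these sets all coincide by Lemma \ref{U}. The common set is invariant under each $\pi_1P$, since $z_P$ is central there. These subgroups generate $\pi_1M$. Thus the set is all of $\pi_1M$, and every fiber is cofinal.

We now show by induction from the leaves that
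$$c(X)\equiv1+n(P)\pmod 2$$
for every finitely generated ordered $\pi_1W(P)$-set $X$ on which the fibers of all pieces of $W(P)$ are cofinal. View (\ref{star}) as a star with $m$ edges and central vertex group $\gen z$. Proposition \ref{parity} gives
$$c(X)-1\equiv\sum_{i}\,(c(K_i)-1)\pmod 2,$$
where $K_i$ is a finitely generated ordered $A_i$-set. It inherits the cofinality by Lemma \ref{vertex}. For kind (i), $c(K_i)=1$. For kind (ii), $c(K_i)$ is even, by Proposition \ref{parity} applied to $\Z^2$ as an HNN extension of $\gen z$. For kind (iii), $c(K_i)-1\equiv n(P')$ by induction. This proves the congruence.

Finally take $P$ to be the root piece and $X=\pi_1M$. Then $c(X)=1$, and $1+n(P)$ is the number of boundary tori. \qed

\section{Graph links: existence}

To apply the construction of Part III to (\ref{star}), we need the fiber of $P$ to be cofinal in the sets already built for its children. We achieve this by keeping infinitely many translation numbers available at each stage.

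\begin{definition}
Let $z,a\in A$ generate a free abelian group of rank two. The triple $(A,z,a)$ is {\em flexible of type} $c\in\{1,2\}$ if $\tau(a)$ takes infinitely many values, as $X$ ranges over the finitely generated ordered $A$-sets that are advanced by $z$ and have $c$ cycles. A triple $(\gen y,y^\alpha,y^\beta)$ as in (i) is {\em cyclic of order $\alpha$}, and is given type $1$.
\end{definition}

\begin{lemma}\label{basis}
(1) Flexibility of a given type is preserved when $z,a$ is replaced by another basis $z',a'$ of $\gen{z,a}$.

(2) For any basis $z,a$ of $\Z^2$, the triple $(\Z^2,z,a)$ is flexible of type $2$.
\end{lemma}

\bd (1) For all but at most one value of $\tau(a)$ we have $\tau(z')\neq0$. Then $z'$ advances $X$, after reversing the order if necessary. The translation number of $a'$ relative to $z'$ is $\tau(a')/\tau(z')$, an injective function of $\tau(a)$.

(2) For a basis $g,h$ of $\Z^2$, order $\Z^2\times\{0,1\}$ by assigning to $(g^ih^j,\epsilon)$ the triple $(i,\epsilon,(-1)^\epsilon j)$ and comparing lexicographically. This order is generated by
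$$(x,0)<(xh,0),\quad (x,0)<(x,1),\quad (xh,1)<(x,1),\quad (x,1)<(xg,0),$$
and it has two cycles. By varying the basis, we can make $z$ advance this set with $\tau(a)$ equal to any given rational number. \qed

\begin{lemma}\label{flex}
Let each of $(A,z,a)$ and $(A',z,b)$ be flexible or cyclic, with types $c$ and $c'$. If both are cyclic, assume that their orders are coprime. Then $(A*_{\gen z}A',z,ab)$ is flexible, of type congruent to $c+c'-1$ modulo $2$.
\end{lemma}

\bd The element $ab$ commutes with $z$ and is hyperbolic on the tree of the amalgam, so $\gen{z,ab}\cong\Z^2$. We use Section \ref{ins} with $u=z$, $G_v=A$, $G_w=A'$ and a large prime $k$.

Given a slot system, define $f,f':\Z\to\Z$ by
$$s_{f(i)}<as_i<s_{f(i)+1},\qquad s'_{f'(i)}<bs'_i<s'_{f'(i)+1}.$$
This is possible since $a,b\notin\gen z$. If $I(x)=2i+1$, then (\ref{index}) gives $I(bx)=2f'(i)+2$ and
\begin{equation}\label{shift}
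I(abx)=2f(f'(i)+1)+1.
\end{equation}
Also $I$ is nondecreasing and $I(zx)=I(x)+2k$. So (\ref{shift}) determines $\tau(ab)$. We describe the slots on the side of $A$; the other side is treated in the same way.

\smallskip
{\sc A cyclic side}. Take the ordered set $\frac1{k\alpha}\Z$, on which $y$ acts by adding $1/\alpha$. The points $i/k$, for $i$ modulo $k$, represent its $k$ orbits. Put $s_i$ over $i/k$. Then
$$f(i)=i+\lfloor k\tau(a)\rfloor,\qquad\pi_v(i)=i+\alpha^{-1}\ \mbox{ in }\Z/k\Z,$$
where $\tau(a)=\beta/\alpha$.

\smallskip
{\sc A flexible side}. Take one of the sets $X_A$ in the definition, and a point $x\in X_A$. Let $\Sigma$ be the union of the $\gen z$-orbits of $x,ax,\ldots,a^{k-1}x$. In the case $c=c'=2$, replace the last of these by a point $x'$ on the other cycle of $X_A$. List $\Sigma$ increasingly as $(x_i)_{i\in\Z}$, with $x_0=x'$ in that case, and put $s_i$ over $x_i$. The slots over $Ax$ can be given any cyclic order $\pi_v$.

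Let $N(q)=\max\{i\mid x_i\leq q\}$ for $q\in X_A$. Both $\Sigma$ and $a^{-1}\Sigma$ consist of $k$ orbits of $\gen z$, and they share all but at most two. Hence $N(aq)-N(q)$ is $z$-periodic and varies by at most $2$. Its average along an $a$-orbit is $k\tau(a)$. Since $f(i)$ equals $N(ax_i)$ or $N(ax_i)-1$, we obtain
$$\abs{f(i)-i-k\tau(a)}\leq3.$$

{\sc Cycles}. Suppose first that $c$ and $c'$ are not both $2$. Take $\pi_v(i)=i+d$ and $\pi_w(i)=i+d'$, so that (\ref{return}) adds $d+d'-1$. On a flexible side, we can choose the increment from $\{1,2\}$ to make this nonzero modulo $k$. If both sides are cyclic, it is nonzero for large $k$, since $\alpha+\alpha'\neq\alpha\alpha'$ for coprime orders. Thus (\ref{count}) gives $c(X)=c+c'-1$.

If $c=c'=2$, let both $\pi_v$ and $\pi_w$ be the cycle $(1\ 2\ \cdots\ k-1)$, which fixes $0$. Then (\ref{return}) is the single cycle $(0\ 2\ 3\ \cdots\ k-1\ 1)$, and $c(X)=1$.

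\smallskip
{\sc Translation numbers}. By (\ref{shift}),
$$\abs{\tau(ab)-\tau(a)-\tau(b)}\leq7/k.$$
If one side is flexible, $\tau(a)+\tau(b)$ takes infinitely many values, and hence so does $\tau(ab)$. If both are cyclic, then (\ref{shift}) shows that $\tau(ab)\in\frac1k\Z$, whereas $\tau(a)+\tau(b)$ has denominator $\alpha\alpha'$ in lowest terms. So $\tau(ab)$ tends to this number without attaining it, and again takes infinitely many values. \qed

\bigskip
{\sc Proof of Theorem \ref{TL}}. Necessity is Proposition \ref{even}. For sufficiency, we show by induction from the leaves that $(\pi_1W(P),z,a_1\cdots a_m)$ is flexible, of type congruent to $1+n(P)$.

By Lemma \ref{basis} and the induction hypothesis, factors of kind (ii) are flexible of type $2$, and factors of kind (iii) are flexible of type congruent to $1+n(P')$. Factors of kind (i) are cyclic, with pairwise coprime orders. Applying Lemma \ref{flex} $m-1$ times proves the claim.

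If the number of components is odd, the type at the root is $1$. Lemma \ref{quot} then gives a finitely generated positive cone. \qed

\bigskip
Links of reduced plane curve singularities are nonsplit graph links \cite{EN}. The Artin group of a finite tree, with labels $m_e\geq2$ on the edges and no relation between nonadjacent vertices, is the group of a connected sum of the $(2,m_e)$-torus links \cite{Br}. This is a nonsplit graph link, with one more component than there are even labels. Hence we have the following.

\begin{corollary}
(1) The link group of a reduced plane curve singularity has a finitely generated positive cone if and only if the number of branches is odd.

(2) The Artin group of a finite tree has one if and only if the number of even labels is even. In the right-angled case, this means that the tree has an odd number of vertices.
\end{corollary}

The cusp gives the braid group $B_3$, and $n+1$ lines through a point give $F_n\times\Z$.

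\bigskip
{\sc Question}. Can the group of a nonsplit graph link with an even number of components have an isolated left order? For $F_n\times\Z$ the answer is negative \cite{MMRT}.

\end{document}
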